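# Koszul duality in every genus

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper carries Koszul duality from trees to arbitrary graphs. We give a condition on a cyclic operad or a dioperad, stated in genus zero, under which its resolutions remain resolutions on graphs of every genus once the fundamental group is marked.

Koszul duality is a source of small free resolutions. It is due to S. Priddy [Pr] for algebras, to V. Ginzburg and M. Kapranov [GiK] for operads, and to W. L. Gan [Ga] for dioperads. B. Vallette [Va] extended it to directed graphs without oriented cycles. He proved that Lie bialgebras are Koszul in this setting and read the result as a computation of graph cohomology.

When all graphs are allowed, exactness is lost. The resolutions of $\mathcal{C}om$, $\mathcal{A}s$ and $\mathcal{L}ie$ become the three graph complexes of M. Kontsevich [Ko], whose homology is spread over many degrees. Adding oriented cycles to a minimal model can also create homology [Me, MMS].

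For $\mathcal{C}om$ and $\mathcal{A}s$ the cause is classical. The homology is that of $\mathrm{Out}(F_g)$ and of the mapping class groups, because Outer space [CV] and Teichmüller space (*cf.* [Ha]) are contractible. For a general operad, A. Lazarev and A. Voronov [LV] describe graph homology by a constructible sheaf on the moduli space of graphs. The commutative complex has also been approached through the universal cover by B. Brück [Br]. One would like to know when a single representation of a group accounts for all the homology.

Let $\Gamma_{g,L}$ be the group of homotopy classes of self-equivalences of a graph of genus $g$ fixing a set $L$ of legs. It is $\mathrm{Out}(F_g)$ when there is no leg and $\mathrm{Aut}(F_g)$ when there is one. A coloured cyclic operad $\mathcal Q$ defines a $\Gamma_{g,L}$-module $J_{g,L}(\mathcal Q)$, spanned by the marked graphs decorated by $\mathcal Q$, modulo contraction of edges. We call $\mathcal Q$ *uncrossable* when its compositions have retractions satisfying two conditions, given in Chapter 2. Our main result is the following.

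**Theorem (Koszul criterion in every genus).** *Let $\mathcal P$ be a quasi-free resolution of an uncrossable coloured cyclic operad $\mathcal Q$. For all $g$ and $L$ with $2g+|L|\ge3$, the marked graph complex of $\mathcal P$ is a projective resolution of $J_{g,L}(\mathcal Q)$. The ordinary graph complex therefore satisfies*
$$H_n\big(\mathcal G_{g,L}(\mathcal P)\big)\cong H_n\big(\Gamma_{g,L};\,J_{g,L}(\mathcal Q)\big)\qquad\text{for all } n.$$

The hypothesis holds for two quite different families.

**Theorem (Examples).** *The following are uncrossable:*

1. *the linear span of any set-theoretic cyclic operad with the PBW property, such as $\mathcal{C}om$ and $\mathcal{A}s$;*
2. *any cyclic operad of Lie type, such as $\mathcal{L}ie$ and the dioperad $\mathcal{B}i\mathcal{L}ie$ of Lie bialgebras.*

Kontsevich's three complexes and the wheeled version of Vallette's resolution of Lie bialgebras thus fall under one statement. In particular, the homology of the wheeled resolution is group homology in every genus and biarity. For the first family we also prove a topological form of the theorem, which contains the contractibility of Outer space and of the marked ribbon graph complexes.

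**Theorem (Asphericity).** *For a set-theoretic cyclic operad $\mathcal Q$ with the PBW property, every component of the poset of marked $\mathcal Q$-decorated graphs is contractible.*

Chapter 1 defines the complexes. Chapter 2 shows that a resolution of an uncrossable operad stays exact when certain families of edges are forbidden. Chapter 3 filters the marked complex so that precisely such families appear, and proves the criterion. Chapter 4 treats the examples.

The filtration by roses is that of M. Culler and K. Vogtmann [CV], with a lexicographic norm as in [Vo]. The inequalities on corners come from Whitehead's peak reduction, in the form given by P. Higgins and R. Lyndon [HL]. The PBW property for enveloping algebras over an operad was studied by A. Khoroshkin [Kh1], who also uses twisted associative algebras to test the Koszul property of properadic envelopes [Kh2]. Our contribution is the operadic condition that makes peak reduction work with coefficients, together with its verification.

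The criterion is only a sufficient condition, and it identifies the homology groups without computing their dimensions. We do not know whether it applies to Poisson algebras or to infinitesimal bialgebras, the second example of [Va].

## Conventions

The ground field $k$ has characteristic zero. Chain complexes are non-negatively graded and follow the Koszul sign rule. A complex is *discrete* if its homology vanishes in positive degrees.

### Splits

A *split* of a finite set $I$ is a partition $s=\{A,B\}$ into two *sides*, each with at least two elements. We often name a split by one of its sides.

Two splits *cross* if the four intersections of their sides are non-empty. These intersections are their *corners*. Two corners are *opposite* if no side contains both. Splits that do not cross are *compatible*.

We write $A_*=A\sqcup\{*\}$. The splits compatible with $s$ and different from it correspond to the splits of $A_*$ and the splits of $B_*$.

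### Graphs

Graphs are finite and connected, may have legs, and have vertices of valence at least three. The word *edge* means inner edge. The *genus* is the first Betti number. A tree with set of legs $I$ is identified with its set of edges, which is a family of pairwise compatible splits of $I$. A *rose* is a graph with one vertex, and its edges are its *petals*.

### Cyclic operads

We fix a finite set of *colours* with an involution. A *collection* $M$ assigns a graded vector space $M(I)$ to each finite coloured set $I$ with $|I|\ge3$, functorially in bijections. For a graph $G$ with coloured legs we put
$$M(G)=\bigoplus\ \bigotimes_v M(H_v).$$
Here $H_v$ is the set of half-edges at $v$. The sum runs over the colourings in which the two halves of each edge have colours exchanged by the involution.

A *cyclic operad* $\mathcal Q$ is a collection with associative and equivariant compositions $\mathcal Q(\tau)\to\mathcal Q(I)$ along trees [GeK]. Contracting a forest $F$ in a graph $G$ gives a map $\mathcal Q(G)\to\mathcal Q(G/F)$. A dioperad is a cyclic operad with two colours, input and output, exchanged by the involution.

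For a split $s$, seen as a tree with one edge, we denote the composition by $\mu_s:\mathcal Q(s)\to\mathcal Q(I)$ and its image by $\mathcal Q(I)_s$. For $t\ne s$ compatible with $s$, we denote by $\mathcal Q(s)_t$ the image of $\mathcal Q(\{s,t\})\to\mathcal Q(s)$.

A *quasi-free* cyclic operad $\mathcal P$ has the form $\mathcal P(I)=\bigoplus_\tau M(\tau)$, with a differential that is a derivation. It is a *resolution* of $\mathcal Q$ if each $\mathcal P(I)$ is discrete and $H_0(\mathcal P)=\mathcal Q$.

## Chapter 1. Marked graph complexes

We define marked graphs, attach a weight to each of their edges, and introduce the complex to be studied. Throughout, $g\ge0$ and the coloured set $L$ satisfy $2g+|L|\ge3$.

### 1. Marked graphs

Let $R_0$ be a rose with $g$ petals and with legs $L$.

**Definition (Marked graph).** A *marking* of a graph $G$ with legs $L$ is a homotopy class of homotopy equivalences $R_0\to G$, relative to the free ends of the legs. Marked graphs are taken up to isomorphism. The markings of $R_0$ form a group $\Gamma=\Gamma_{g,L}$ (*cf.* [CHKV]), which acts on the set of marked graphs.

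A *curve* is a non-trivial free homotopy class of loops in $R_0$, or a non-constant homotopy class of paths between ends of legs. In a marked graph, each curve has a representative without backtracking, unique up to parametrization. Contracting a forest preserves this representative.

Enumerate the curves as $\gamma_1,\gamma_2,\dots$, and choose a finite family $\mathcal C$ of curves as follows.

- If $L=\emptyset$, take the petals $x_i$ of $R_0$ and the products $x_ix_j$ for $i<j$.
- Otherwise, fix a leg $\ell$. Take the paths from $\ell$ to itself going once around a petal, and the direct paths from $\ell$ to the other legs.

**Definition (Weight of an edge).** Let $e$ be an edge of a marked graph. For $i\ge1$, let $\varphi_i(e)$ be the number of times that $\gamma_i$ runs through $e$, in either direction. Let $\varphi_0(e)$ be the sum of these numbers over the curves of $\mathcal C$. The *weight* of $e$ is
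$$\varphi(e)=(\varphi_0(e),\varphi_1(e),\dots),$$
an element of the abelian group of integer sequences, ordered lexicographically.

The weight of an edge does not change when other edges are contracted.

**Lemma 1.**

1. *Distinct edges of a marked graph have distinct weights.*
2. *A marked graph has no non-trivial automorphism.*
3. *For each $N$, only finitely many marked roses satisfy $\sum_e\varphi_0(e)\le N$.*

*Proof.* (1) Let $e\ne f$ be edges. If $f$ is a loop, it is itself a curve that avoids $e$. Otherwise, delete $f$. All vertices keep valence at least two, counting legs. In a graph with this property, every edge lies on a loop or a leg-to-leg path without backtracking. So some curve runs through $e$ and avoids $f$.

(2) By (1), an automorphism preserves each edge. It also fixes the legs and acts trivially on $H_1$, so it reverses no loop. Suppose it reverses another edge. It then exchanges the two ends of that edge, and every half-edge at these vertices must belong to an edge joining them. The automorphism then acts by $-1$ on $H_1\neq0$, a contradiction.

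(3) If $L\ne\emptyset$, the marking is determined by the paths representing $\mathcal C$, and their lengths are at most $N$.

If $L=\emptyset$, consider the action of $F_g$ on the universal cover of the rose. The elements $x_i$ and $x_ix_j$ have translation length at most $N$. When the axes of $x_i$ and $x_j$ lie at distance $\delta>0$, the translation length of $x_ix_j$ is at least $2\delta$ [CM, §1]. So the $N$-neighbourhoods of the axes are subtrees that meet pairwise, and they have a common vertex. Each $x_i$ moves this vertex by at most $3N$. The marking is therefore given by $g$ words of length at most $3N$. $\square$

### 2. The complexes

Let $\mathcal P$ be quasi-free on a collection $M$, and put $\mathcal Q=H_0(\mathcal P)$.

**Definition (Graph complexes).** The *marked graph complex* is
$$\mathcal W_{g,L}(\mathcal P)=\bigoplus_{G\text{ marked}}M(G).$$
Its differential applies that of $\mathcal P$ to each vertex in turn. This replaces the vertex by a tree, and the new graph inherits the marking. The *graph complex* is the complex of coinvariants
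$$\mathcal G_{g,L}(\mathcal P)=\mathcal W_{g,L}(\mathcal P)_\Gamma=\bigoplus_{G\text{ unmarked}}M(G)_{\mathrm{Aut}\,G}.$$

**Definition (Module of diagrams).** The $\Gamma$-module $J_{g,L}(\mathcal Q)$ is the colimit of the spaces $\mathcal Q(G)$ over the marked graphs, along contractions of forests.

**Lemma 2.** *The complex $\mathcal W_{g,L}(\mathcal P)$ consists of projective $k\Gamma$-modules, and its homology in degree $0$ is $J_{g,L}(\mathcal Q)$.*

*Proof.* By Lemma 1, the stabilizer of a marked graph is the finite automorphism group of the underlying graph. So each term is a sum of modules induced from finite subgroups, and is projective.

Sending the decoration of each vertex to its class in $\mathcal Q$ defines a map $H_0(\mathcal W)\to J$. Conversely, given an element of $\mathcal Q(G)$, lift the decoration of each vertex to $\mathcal P_0$ and insert the resulting trees in $G$. A different lift changes the result by a boundary, and the construction is compatible with contractions. The two maps are inverse to each other. $\square$

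**Counterexample.** The Koszul property alone does not make $\mathcal W$ discrete. Take one colour, $\mathcal Q(I)=k$ for $|I|=3$, and $\mathcal Q(I)=0$ otherwise. This operad is Koszul, with free dual. For its cobar-bar resolution, $\mathcal W$ is the sum, over the trivalent marked graphs, of the complexes of forests in these graphs. A graph with two vertices and three parallel edges contributes $k^3\to k$, so $H_1(\mathcal W)\ne0$.

## Chapter 2. Resolutions with forbidden edges

This chapter takes place in genus zero. We single out a class of families of splits, and show that forbidding them preserves exactness when the operad is uncrossable.

### 1. Whitehead lists

**Definition (Admissible corner).** Let $s$ be a split of $I$ separating two elements $a$ and $b$, and let $t$ cross $s$. A corner $c$ of $s$ and $t$ is *admissible for $(a,b)$* if it has at least two elements and if, when $t$ also separates $a$ from $b$, it contains $a$ or $b$.

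Such a corner defines a split $\{c,I\setminus c\}$, which is compatible with $s$ and different from it.

**Definition (Whitehead list).** A *Whitehead list* on $I$ is a sequence $s_1,\dots,s_r$ of distinct splits with the following property. For each $j$ there are elements $a_j,b_j$ separated by $s_j$ such that, whenever $i<j$ and $s_i$ crosses $s_j$, some corner admissible for $(a_j,b_j)$ occurs among $s_1,\dots,s_{j-1}$.

An initial segment of a Whitehead list is a Whitehead list.

**Lemma 3 (Restriction).** *Let $\mathcal R$ be a Whitehead list on $I$, and let $s=\{A,B\}$ be a split that is not in $\mathcal R$. The members of $\mathcal R$ that come from splits of $A_*$ form a Whitehead list $\mathcal R_A$ on $A_*$.*

*Proof.* Let $p:I\to A_*$ send $B$ to $*$. For $s_j$ in $\mathcal R_A$, use the elements $p(a_j)$ and $p(b_j)$.

Suppose that an earlier member of $\mathcal R_A$ crosses $s_j$. The corner provided by $\mathcal R$ is $p^{-1}(c)$, for a corner $c$ in $A_*$. If $c$ had one element, then $p^{-1}(c)$ would be a singleton or would define the split $s$. Neither occurs in $\mathcal R$. Hence $c$ defines an earlier member of $\mathcal R_A$, and it is admissible for $(p(a_j),p(b_j))$. $\square$

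Let $\mathcal P$ be quasi-free, with $H_0(\mathcal P)=\mathcal Q$. The differential never removes an edge, so the trees having an edge in $\mathcal R$ span a subcomplex of $\mathcal P(I)$. We denote the quotient by $\mathcal P(I)/\mathcal R$. In degree zero we have
$$H_0\big(\mathcal P(I)/\mathcal R\big)=\mathcal Q(I)\Big/\sum_{t\in\mathcal R}\mathcal Q(I)_t.\tag{1}$$

**Definition (Totally Koszul).** A quasi-free cyclic operad $\mathcal P$ is *totally Koszul* if $\mathcal P(I)/\mathcal R$ is discrete for every coloured set $I$ and every Whitehead list $\mathcal R$ on $I$.

For the empty list, this only says that $\mathcal P$ is a resolution.

### 2. Uncrossable operads

**Definition (Uncrossable operad).** Let $\mathcal Q$ be a cyclic operad concentrated in degree $0$. It is *uncrossable* if, for every split $s$ of a coloured set $I$ and all $a,b$ separated by $s$, there is a linear map $\rho:\mathcal Q(I)\to\mathcal Q(s)$ such that $\rho\mu_s=\mathrm{id}$ and:

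- **(U1)** if $t\ne s$ is compatible with $s$, then $\rho(\mathcal Q(I)_t)\subset\mathcal Q(s)_t$;
- **(U2)** if $t$ crosses $s$, then $\rho(\mathcal Q(I)_t)\subset\mathcal Q(s)_c$ for every corner $c$ admissible for $(a,b)$.

No equivariance is required of $\rho$, nor any coherence between the different choices.

**Theorem 4.** *Every quasi-free resolution of an uncrossable cyclic operad is totally Koszul.*

*Proof.* We argue by induction on the length $r$ of the list, for all $I$ at once. For $r=0$, the claim is that $\mathcal P$ is a resolution.

Let $r\geq1$, $s=s_r=\{A,B\}$ and $\mathcal R'=(s_1,\dots,s_{r-1})$. There is an exact sequence
$$0\to K\to\mathcal P(I)/\mathcal R'\to\mathcal P(I)/\mathcal R\to0,$$
where $K$ is spanned by the trees that contain $s$ and have no edge in $\mathcal R'$. Cutting them along $s$ gives
$$K\cong\bigoplus\ \mathcal P(A_*)/\mathcal R'_A\ \otimes\ \mathcal P(B_*)/\mathcal R'_B,$$
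with the sum taken over the colourings of $s$.

By Lemma 3, the induction hypothesis and the Künneth formula, the complexes $K$ and $\mathcal P(I)/\mathcal R'$ are discrete. It remains to show that the map between their homology groups in degree $0$ is injective. By (1), this is the map
$$\mathcal Q(s)\Big/\sum_{\substack{t\in\mathcal R'\\ t\text{ compatible with }s}}\mathcal Q(s)_t\ \longrightarrow\ \mathcal Q(I)\Big/\sum_{t\in\mathcal R'}\mathcal Q(I)_t$$
induced by $\mu_s$.

Suppose that $\mu_s(y)=\sum_{t\in\mathcal R'}x_t$ with $x_t\in\mathcal Q(I)_t$. Apply the retraction attached to $s$, $a_r$ and $b_r$. We obtain $y=\sum_t\rho(x_t)$.

- If $t$ is compatible with $s$, then $\rho(x_t)\in\mathcal Q(s)_t$ by (U1).
- If $t$ crosses $s$, some admissible corner $c$ belongs to $\mathcal R'$, and $\rho(x_t)\in\mathcal Q(s)_c$ by (U2).

So the class of $y$ is zero. $\square$

## Chapter 3. The Koszul criterion

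Each marked graph contracts onto a preferred rose. We filter the marked complex accordingly, and show that the edges forbidden at a given rose form a Whitehead list.

### 1. Filtration by roses

Let $R$ be a marked rose and $I_R$ its set of half-edges, which consists of the legs and the two ends of each petal. A tree $\tau$ with legs $I_R$ can be inserted at the vertex. This gives a marked graph $R[\tau]$ with spanning tree $\tau$.

Each passage of a curve through the vertex of $R$ determines a pair of distinct elements of $I_R$, called a *turn*. For $A\subset I_R$, let $\varphi_i(A)$ be the number of turns of $\gamma_i$ with exactly one element in $A$. Define $\varphi_0(A)$ and $\varphi(A)$ from these numbers as before. If $A$ is a side of an edge of $\tau$, then $\varphi(A)$ is the weight of that edge in $R[\tau]$. If $A$ consists of one end of a petal, then $\varphi(A)$ is the weight of the petal.

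We say that $A$ *separates* a petal if it contains exactly one of its ends.

**Definition (Reductive split).** A split $s$ of $I_R$ is *reductive* if it separates a petal $m$ with $\varphi(s)<\varphi(m)$. We denote the set of reductive splits by $\mathcal R_R$.

**Definition (Norm).** The *norm* of a marked graph is
$$\|G\|=\min_T\ \sum_{e\notin T}\varphi(e),$$
where $T$ runs over the spanning trees of $G$.

Since the weights of the edges are distinct, the minimum is attained by a single tree $T_G$, the spanning tree of maximal weight. By the usual exchange criterion, a spanning tree $T$ equals $T_G$ if and only if $\varphi(e)>\varphi(f)$ whenever $e\in T$, $f\notin T$, and $T-e+f$ is a spanning tree. In $R[\tau]$, an edge $e$ of $\tau$ can be exchanged for a petal $f$ exactly when $e$ separates $f$.

It follows, using Lemma 1(2), that $(R,\tau)\mapsto R[\tau]$ is a bijection from the pairs in which $\tau$ has no reductive edge onto the marked graphs.

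**Proposition 5.** *The norm defines an increasing exhaustive filtration of $\mathcal W_{g,L}(\mathcal P)$, indexed by an initial segment of $\mathbb N$. The associated graded complex is*
$$\bigoplus_R\ \bigoplus_{\text{colourings of the petals}}\mathcal P(I_R)/\mathcal R_R,$$
*where $R$ runs over the marked roses.*

*Proof.* Every norm is the norm of a rose. By Lemma 1(3), only finitely many norms lie below a given one.

Let $G'$ be obtained from $G$ by replacing a vertex by a tree. The preimage of $T_G$ is a spanning tree of $G'$ with the same complementary edges. Hence $\|G'\|\le\|G\|$, with equality if and only if this preimage is $T_{G'}$.

So the differential respects the filtration. On the graded complex, it keeps the rose $R$ and retains exactly those expansions of $\tau$ that have no reductive edge. $\square$

### 2. Reductive splits

**Proposition 6.** *For every marked rose $R$, the set $\mathcal R_R$ can be ordered as a Whitehead list.*

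*Proof.* Put $I=I_R$. Consider any finite family of pairs of elements of $I$, and let $\nu(A)$ count the pairs with exactly one element in $A$. If $c$ and $c'$ are opposite corners of crossing splits $s$ and $t$, then
$$\nu(c)+\nu(c')=\nu(s)+\nu(t)-2\,\#\{\text{pairs joining the two other corners}\}.\tag{2}$$
This is checked on each pair. Applied to the turns, it gives
$$\varphi(c)+\varphi(c')\le\varphi(s)+\varphi(t).$$
Applied to the family of all pairs, it gives a strict inequality for the function $q(A)=|A|\cdot|I\setminus A|$.

For a subset $A$ that separates at least one petal, let $h(A)$ be the largest weight of a petal it separates. Set
$$\psi(A)=\big(\varphi(A)-h(A),\ q(A)\big),$$
and order these pairs lexicographically. A split is reductive exactly when the first entry is negative. For a singleton the first entry is zero.

Order the reductive splits by increasing $\psi$, breaking ties arbitrarily. For a reductive split $s$, let $m$ be the petal with $\varphi(m)=h(s)$, and let $a,b$ be its ends. Let $t$ be an earlier split that crosses $s$, and let $n$ be the petal with $\varphi(n)=h(t)$. We find opposite corners $c,c'$, each separating a petal, such that
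$$h(c)+h(c')\ge h(s)+h(t).\tag{3}$$

*First case: $t$ separates $a$ from $b$.* Take the corners $c\ni a$ and $c'\ni b$. They are opposite and both separate $m$. If $n=m$, inequality (3) follows.

Otherwise $\varphi(n)>\varphi(m)$, so $s$ does not separate $n$. The two ends of $n$ then lie in the two different corners of one side of $s$. One of these corners is $c$ or $c'$, and it separates $n$. This gives (3).

*Second case: $t$ does not separate $a$ from $b$.* Then $a$ and $b$ lie in the two different corners of one side of $t$. The other side of $t$ contains exactly one end of $n$. Let $c$ be the corner containing that end, so that $c$ separates $n$. The opposite corner $c'$ contains exactly one of $a$ and $b$, so it separates $m$. This gives (3) again.

In both cases, (2) and (3) yield
$$\psi(c)+\psi(c')<\psi(s)+\psi(t)\le2\psi(s).$$
One of the two corners therefore has a value of $\psi$ smaller than $\psi(s)$. Its first entry is negative, so it is not a singleton, and it defines a reductive split that precedes $s$. By construction it is admissible for $(a,b)$. $\square$

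### 3. The main theorem

**Theorem 7 (Koszul criterion in every genus).** *Let $\mathcal P$ be a totally Koszul quasi-free cyclic operad, for instance a resolution of an uncrossable operad. Put $\mathcal Q=H_0(\mathcal P)$.*

1. *The complex $\mathcal W_{g,L}(\mathcal P)$ is a projective resolution of the $\Gamma_{g,L}$-module $J_{g,L}(\mathcal Q)$.*

2. *For every $k\Gamma_{g,L}$-module $V$ and every $n$,*
$$H_n\big((\mathcal W_{g,L}(\mathcal P)\otimes V)_{\Gamma_{g,L}}\big)\cong H_n\big(\Gamma_{g,L};\,J_{g,L}(\mathcal Q)\otimes V\big).$$

3. *The vector space $J_{g,L}(\mathcal Q)$ has an exhaustive filtration with associated graded space*
$$\bigoplus_R\ \bigoplus_{\text{colourings of the petals}}\mathcal Q(I_R)\Big/\sum_{t\text{ reductive}}\mathcal Q(I_R)_t.$$

*Proof.* By Propositions 5 and 6, every graded piece of the filtration by the norm is discrete. The long exact sequences show, by induction, that each stage of the filtration is discrete and that its $H_0$ injects into that of the next stage. Passing to the union, we find that $\mathcal W_{g,L}(\mathcal P)$ is discrete.

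Lemma 2 now gives the first assertion, and formula (1) gives the third. The tensor product of a projective $k\Gamma$-module with $V$ is projective. So $\mathcal W\otimes V$ is a projective resolution of $J\otimes V$, which gives the second assertion. $\square$

**Remark.** The choice $V=k$ gives the theorem of the introduction. The third assertion is a normal form for diagrams of any genus, expressed by genus zero data alone.

## Chapter 4. Examples

It remains to produce the retractions. For set-theoretic operads they are projections onto part of a basis. For operads of Lie type they come from a coproduct on the enveloping algebra.

### 1. Set-theoretic operads

In this section and the next, $\mathcal Q$ is a cyclic operad in sets. Sums and tensor products are replaced by disjoint unions and products.

Let $p\ne q$ be elements of $I$. An element of $\mathcal Q(I)$ is *$(p,q)$-indecomposable* if it lies in no $\mathcal Q(I)_t$ for which $p$ and $q$ are on the same side of $t$.

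**Definition (PBW property).** The operad $\mathcal Q$ has the *PBW property* if, for all $I$, $p$ and $q$, every $x\in\mathcal Q(I)$ is obtained in exactly one way by grafting the following data, with the colours of the new edges included:

- a partition $\pi$ of $I\setminus\{p,q\}$;
- a $(p,q)$-indecomposable element with legs $\{p,q\}\sqcup\pi$;
- an element $x_C\in\mathcal Q(C_*)$ for each block $C$ of $\pi$ with $|C|\ge2$.

In other words, the operations with two distinguished legs form a free right $\mathcal Q$-module.

**Examples.** For $\mathcal{C}om$, the partition has a single block. For $\mathcal{A}s$, whose elements are the cyclic orders, the blocks are the non-empty arcs between $p$ and $q$. For a free cyclic operad, they are the subtrees hanging from the path between $p$ and $q$.

**Lemma 8.** *Suppose that $\mathcal Q$ has the PBW property.*

1. *Every composition $\mu_s$ is injective.*
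2. *If $s\ne t$ are compatible, then $\mathcal Q(I)_s\cap\mathcal Q(I)_t=\mu_s(\mathcal Q(s)_t)$.*
3. *If $s$ and $t$ cross and $c$ is a corner with $|c|\ge2$, then $\mathcal Q(I)_s\cap\mathcal Q(I)_t\subset\mathcal Q(I)_c$.*

*Proof.* Let $A$ be a side of a split, with $p,q\notin A$, and let $x=\mu_A(y,z)$ with $y\in\mathcal Q(A_*)$. By uniqueness, the decomposition of $x$ is obtained from that of $z$ by grafting $y$ into the block that contains $*$. So $A$ lies in one block $C$ of $x$, and either $A=C$ or $x_C\in\mathcal Q(C_*)_A$. Since $|C_*|<|I|$, we can argue by induction on $|I|$.

(1) Choose $p,q$ outside $A$. If $A=C$, the decomposition of $x$ exhibits $y$ and $z$. Otherwise it exhibits all the data of $z$ except the element on the block containing $*$. By induction, $x_C$ determines that element and $y$.

(2) Choose sides $A\subsetneq A'$ of $t$ and $s$, and choose $p,q$ outside $A'$. If $x$ lies in both images, then $A'$ lies in a block $C$ and $x_C\in\mathcal Q(C_*)_A$. If $C=A'$, this decomposes $x$ along both splits at once. Otherwise apply the induction hypothesis to $x_C$. The reverse inclusion is clear.

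(3) Choose $p,q\in c$. The sides $A$ and $A'$ of $s$ and $t$ that avoid $c$ meet each other, and their union is $I\setminus c$. If $x$ lies in both images, they are contained in the same block $C$. If $C=A\cup A'$, then $x\in\mathcal Q(I)_c$. Otherwise apply the induction hypothesis to $x_C$ and the corner $C_*\setminus(A\cup A')$. $\square$

**Proposition 9.** *If $\mathcal Q$ has the PBW property, its linear span is uncrossable.*

*Proof.* Put $\rho(\mu_s(y))=y$ for $y\in\mathcal Q(s)$, and send all other basis elements to zero. This is well defined by Lemma 8(1). Condition (U1) follows from Lemma 8(2). Condition (U2) follows from Lemma 8(3), and then Lemma 8(2) applied to $s$ and $c$. $\square$

### 2. Asphericity

Let $\mathcal K_{g,L}(\mathcal Q)$ be the poset of pairs $(G,x)$, where $G$ is a marked graph and $x\in\mathcal Q(G)$. Contracting a forest gives a smaller element.

**Lemma 10.** *Let $s_1,\dots,s_r$ be distinct splits, with $r\ge1$. Suppose that any two crossing splits $s_i,s_j$ with $i<j$ have a corner among $s_1,\dots,s_{j-1}$. Then the simplicial complex of pairwise compatible subfamilies is contractible.*

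*Proof.* We use induction on $r$, the case $r=1$ being clear. For $r>1$, the link of $s_r$ is the complex attached to the earlier splits compatible with $s_r$.

This sublist satisfies the hypothesis, because the corners of two crossing splits compatible with $s_r$ are compatible with $s_r$. It is non-empty: it contains either $s_1$ or a corner of $s_1$ and $s_r$. So the link is contractible. The complex is thus obtained from a contractible one by attaching a cone on a contractible subcomplex. $\square$

**Theorem 11 (Asphericity).** *If $\mathcal Q$ has the PBW property, every component of $\mathcal K_{g,L}(\mathcal Q)$ is contractible. Its homotopy quotient by $\Gamma_{g,L}$ is therefore a disjoint union of classifying spaces of subgroups of $\Gamma_{g,L}$.*

*Proof.* Filter $\mathcal K$ by the norm. For a decorated rose $(R,x)$, let $\mathrm{St}(R,x)$ be the set of elements above it, which is a cone. The poset $\mathcal K_{\le N}$ is the union of $\mathcal K_{<N}$ and of the stars of the decorated roses of norm $N$. Two such stars meet only inside $\mathcal K_{<N}$, by the uniqueness of $T_G$. All these subposets are closed upwards, so their unions and intersections are also those of their order complexes.

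Let $\Sigma$ be the set of splits $t$ with $x\in\mathcal Q(I_R)_t$. By Lemma 8(1), (2) and induction on the number of edges, $x$ has exactly one decomposition along each tree with edges in $\Sigma$. So $\mathrm{St}(R,x)$ is the poset of these trees.

Its intersection with $\mathcal K_{<N}$ consists of the trees that have a reductive edge. Keeping only the reductive edges is an order-preserving map below the identity. It deforms this intersection onto the complex of compatible families in $\Sigma\cap\mathcal R_R$. By Proposition 6 and Lemma 8(3), this list satisfies the hypothesis of Lemma 10 unless it is empty.

Each star therefore either forms a new contractible component or is attached along a contractible subcomplex. We conclude by induction on $N$ and passage to the union. $\square$

**Remark.** Here $J_{g,L}$ is the permutation module on the components of $\mathcal K_{g,L}$. Take $L=\emptyset$. For $\mathcal{C}om$, the poset is the spine of Outer space, which is connected because Nielsen moves generate $\mathrm{Aut}(F_g)$. For $\mathcal{A}s$, the components correspond to marked surfaces, and their stabilizers are mapping class groups. Theorem 7 and Shapiro's lemma then give back the two theorems of [Ko] (*cf.* [CoV]).

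### 3. Operads of Lie type

We return to vector spaces. Choosing one leg as the output turns a cyclic operad $\mathcal Q$ into a coloured operad. Let $\mathfrak g$ be the free $\mathcal Q$-algebra on a finite coloured set $S$, and let $U$ be its enveloping algebra, whose modules are the $\mathfrak g$-modules.

The algebra $U$ contains orthogonal idempotents $p_\alpha$, one for each colour, with sum $1$. It is spanned by them and by the elements of $\mathcal Q$ having two distinguished legs $a,b$, the other legs being filled by elements of $S$. The product is grafting.

The algebra $U$ is graded by $\mathbb N^S$. For $T\subset S$, let $U_T$ be the part that is multilinear in $T$ and involves no other generator. For $T\neq\emptyset$ we have
$$\mathcal Q(\{a,b\}\sqcup T)=p_\alpha U_Tp_\beta,$$
where $\alpha$ and $\beta$ are determined by the colours of $a$ and $b$. Composition along a split that separates $a$ from $b$ is multiplication in $U$.

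By an *operator* we mean an element $\lambda$ of the direct sum of the spaces $\mathcal Q(\{a,b,1,\dots,n\})$ over the colours of $a$ and $b$. It gives elements $\lambda(x_1,\dots,x_n)\in U$, for $x_i\in\mathfrak g$.

**Definition (Lie type).** The operad $\mathcal Q$ is of *Lie type* if it has a set of generators and a family of operators $\lambda$ with the following properties.

1. Each generator, with any two of its legs taken as $a$ and $b$, is a linear combination of components $p_\alpha\lambda p_\beta$.
2. For each colour $\kappa$ there is a binary operation $\star$ on the colours, with unit $\kappa$, such that for every $S$ there is an algebra morphism $\Delta_\kappa:U\to U\otimes U$ with
$$\Delta_\kappa\big(\lambda(x)\big)=\lambda(x)\otimes1+1\otimes\lambda(x),\qquad \Delta_\kappa(p_\gamma)=\sum_{\alpha\star\beta=\gamma}p_\alpha\otimes p_\beta.$$

Thus modules can be tensored, with the operators acting by the Leibniz rule.

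**Proposition 12.** *A cyclic operad of Lie type is uncrossable.*

*Proof.* Let $s$ have sides $\{a\}\sqcup A$ and $\{b\}\sqcup B$, and take $S=A\sqcup B$. Then
$$\mathcal Q(I)=p_\alpha U_Sp_\beta,\qquad\mathcal Q(s)=\bigoplus_\kappa p_\alpha U_Ap_\kappa\otimes p_\kappa U_Bp_\beta.$$
Each $\Delta_\kappa$ respects the total grading by $\mathbb N^S$. Write $[\,\cdot\,]_{A,B}$ for the component in $U_A\otimes U_B$, and set
$$\rho(w)=\sum_\kappa\,(1\otimes p_\kappa)\,[\Delta_\kappa(w)]_{A,B}\,(p_\kappa\otimes1).$$
Because $\kappa$ is a unit for $\star$, we have
$$(1\otimes p_\kappa)\,\Delta_\kappa(p_\gamma)=p_\gamma\otimes p_\kappa,\qquad\Delta_\kappa(p_\gamma)\,(p_\kappa\otimes1)=p_\kappa\otimes p_\gamma.\tag{4}$$
Hence $\rho$ takes its values in $\mathcal Q(s)$.

*Retraction.* Read a tree of generators along the path from $a$ to $b$. This writes it as a sum of products of idempotents and of elements $\lambda(x)$, whose arguments are the subtrees hanging from the path.

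Apply this to $u\in U_A$. In $[\Delta_\kappa(u)]_{A,\emptyset}$, every $\lambda(x)$ goes to the left factor, and the right factor involves only the commuting idempotents. The same holds symmetrically for $v\in U_B$. By (4),
$$(1\otimes p_\kappa)[\Delta_\kappa(u)]_{A,\emptyset}=u\otimes p_\kappa,\qquad[\Delta_\kappa(v)]_{\emptyset,B}\,(p_\kappa\otimes1)=p_\kappa\otimes v.$$
It follows that
$$\rho(up_\gamma v)=\sum_\kappa(u\otimes p_\kappa)\,\Delta_\kappa(p_\gamma)\,(p_\kappa\otimes v)=up_\gamma\otimes p_\gamma v.$$
This is the identity $\rho\mu_s=\mathrm{id}$.

*Splits that do not separate $a$ from $b$.* Let $t$ have a side $T\subset S$. The space $\mathcal Q(I)_t$ is spanned by trees that contain the edge $t$. In the corresponding products, this edge belongs to an argument of a single factor $\lambda(x)$, possibly as its root edge. That factor is primitive, so it goes entirely to the left or entirely to the right in each term of $\Delta_\kappa$.

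If $t$ crosses $s$, then $T$ meets both $A$ and $B$, so $\rho$ vanishes on $\mathcal Q(I)_t$. Otherwise every term still contains the edge $t$, and lies in $\mathcal Q(s)_t$. This proves (U2) and (U1) for these splits.

*Splits that separate $a$ from $b$.* Let $t$ have the side $\{a\}\sqcup T$, so that $\mathcal Q(I)_t\subset U_T\,U_{S\setminus T}$. Since $\Delta_\kappa$ is multiplicative,
$$\rho(\mathcal Q(I)_t)\subset\big(U_{A\cap T}\,U_{A\setminus T}\big)\otimes\big(U_{B\cap T}\,U_{B\setminus T}\big).$$
If $t\neq s$ is compatible with $s$, one of the two factors is decomposed along $t$, which is (U1).

If $t$ crosses $s$, then $A\setminus T$ and $B\cap T$ are non-empty. The corners containing $a$ and $b$ are $\{a\}\sqcup(A\cap T)$ and $\{b\}\sqcup(B\setminus T)$. Whenever one of them has at least two elements, the corresponding factor above is decomposed along it. This is (U2). $\square$

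### 4. Lie algebras and Lie bialgebras

**Proposition 13.** *The cyclic operad $\mathcal{L}ie$ and the dioperad $\mathcal{B}i\mathcal{L}ie$ are of Lie type.*

*Proof.* For $\mathcal{L}ie$, there is one colour. The algebra $U$ is the usual enveloping algebra of $\mathfrak g$, with its usual coproduct and $\lambda(x)=x$.

For $\mathcal{B}i\mathcal{L}ie$, we use Drinfeld's double [Dr]. Read the bracket and the cobracket with each possible choice of root. They give the four components of a bracket on a sum $\mathfrak g_+\oplus\mathfrak g_-$ that preserves both summands. Read in the same way, the Jacobi, co-Jacobi and cocycle relations are the components of its Jacobi identity. So the algebras over the associated two-coloured operad are the Lie algebras that are, as vector spaces, direct sums of two subalgebras $\mathfrak g_+$ and $\mathfrak g_-$.

A module over such an algebra is a representation $N=N_+\oplus N_-$ of the Lie algebra $\mathfrak g$ in which $\mathfrak g_+$ preserves $N_+$ and $\mathfrak g_-$ preserves $N_-$. Hence $U$ is generated by the usual enveloping algebra of $\mathfrak g$ and by complementary idempotents $p_+$ and $p_-$, subject to
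$$p_-\,x\,p_+=0\quad(x\in\mathfrak g_+),\qquad p_+\,y\,p_-=0\quad(y\in\mathfrak g_-).$$

Take $\lambda(x)=x$. Fix $\kappa$ and put $p=p_\kappa$. The relations above become
$$xp=pxp\quad(x\in\mathfrak g_\kappa),\qquad py=pyp\quad(y\in\mathfrak g_{-\kappa}).$$
They remain true when $p$ is replaced by $p\otimes p$ and each $z\in\mathfrak g$ by $z\otimes1+1\otimes z$. This defines $\Delta_\kappa$. The corresponding operation on the colours has $\alpha\star\beta=\kappa$ exactly when $\alpha=\beta=\kappa$, and $\kappa$ is its unit. $\square$

**Remark.** The same proof applies to Lie quasi-bialgebras, where only $\mathfrak g_+$ is a subalgebra and one of the two families of relations is dropped. It also applies to any finite number of compatible Lie brackets, with one primitive operator for each bracket.

The dioperad $\mathcal{B}i\mathcal{L}ie$ is Koszul ([Ga], or the genus zero part of [Va, Chapter 7]). This means that it has a quasi-free resolution $\mathcal{B}i\mathcal{L}ie_\infty$ with one generator of degree $m+n-3$ in each biarity $(m,n)$ such that $m,n\ge1$ and $m+n\ge3$. The generators are antisymmetric in their inputs and in their outputs.

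The complex $\mathcal G(\mathcal{B}i\mathcal{L}ie_\infty)$ is spanned by all connected directed graphs built from these generators, with oriented cycles allowed. It is the wheeled completion of Vallette's resolution. Propositions 12 and 13 and Theorem 7 give the following result.

**Corollary 14 (Wheeled Lie bialgebras).** *For every genus $g$ and every set $L$ of inputs and outputs with $2g+|L|\ge3$, the complex of marked directed graphs $\mathcal W_{g,L}(\mathcal{B}i\mathcal{L}ie_\infty)$ is discrete, and*
$$H_n\big(\mathcal G_{g,L}(\mathcal{B}i\mathcal{L}ie_\infty)\big)\cong H_n\big(\Gamma_{g,L};\,J_{g,L}(\mathcal{B}i\mathcal{L}ie)\big)\qquad\text{for all }n.$$
*The module $J_{g,L}(\mathcal{B}i\mathcal{L}ie)$ is spanned by the marked graphs made of brackets and cobrackets, modulo the three relations of Lie bialgebras.*

**Application.** For the Koszul resolution of $\mathcal{L}ie$, the complex $\mathcal G_{g,\emptyset}$ is Kontsevich's commutative graph complex with the odd orientation and the vertex splitting differential, graded by $\sum_v(|H_v|-3)$. The module $J$ consists of the marked trivalent graphs modulo the antisymmetry and IHX relations. The even orientation differs from the odd one by the determinant of $H_1$ of the graph [CoV], so it is covered by Theorem 7 with $V=\det$. The description of the homology by a single module therefore holds for all three of Kontsevich's complexes, with either orientation.
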